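# The universal asymptotic regime at arbitrary energy in the generic hyperbolic nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ablowitz, Ma and Rumanov found, by formal expansions and simulation, that lumps of small to moderate energy in the planar cubic hyperbolic nonlinear Schrödinger (HNLS) equation approach a self-similar wave. We prove that for a large class of nonlinear responses this regime has no energy limit. Every finite-energy solution scatters, and every lump enters the regime. The class contains all smooth responses that vanish at low intensity and saturate at high intensity, whatever their sign or strength. It also contains a Baire-generic response among those weaker than the Kerr law at zero and at infinity. For the pure Kerr law we determine when a scattering solution with weakly localized data enters the regime, but we do not prove that all large solutions scatter.

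## 1 Introduction

The HNLS equation with a real nonlinear response $f$,

$$
i\partial_Z\Phi+(\partial_{xx}-\partial_{yy})\Phi+f(|\Phi|^2)\Phi=0,\qquad \Phi|_{Z=0}=\Phi_0, \tag{1.1}
$$

models wave envelopes in media whose dispersion surface is a saddle. The Kerr law $f(\rho)=\rho$ arises for deep water waves and planar waveguides. As in [1], *energy* means the conserved quantity $\iint|\Phi|^2$.

For the Kerr law, Ablowitz, Ma and Rumanov [1] gave formal and numerical evidence that lumps of small to moderate energy approach

$$
\Phi\approx\frac{\Lambda_0}{Z}\exp\left(i\left[s+\theta_0+\frac{\eta_0-\Lambda_0^2}{Z}\right]\right),\qquad s=\frac{x^2-y^2}{4Z}, \tag{1.2}
$$

in the central zone $x^2+y^2\lesssim Z$. With $\eta_0=0$ this is an exact similarity solution [2]. Large data and rapidly varying data were left out of their study.

Our main result removes both restrictions for a generic class of responses. We use three sets of responses.

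- $\mathcal N$ is the Banach space of real $f\in C^1[0,\infty)$ with $f(0)=0$ and finite norm $\sup|f'|$. It contains the Kerr law.
- $\mathcal N_0$ is the closed subspace where $f'(0)=f'(\infty)=0$.
- $\mathcal T$ consists of the smooth $f$ that vanish near $0$ and are constant near $\infty$. It is dense in $\mathcal N_0$.

A member of $\mathcal T$ can equal the Kerr law, or any other smooth law, on any prescribed window $\epsilon\le\rho\le1/\epsilon$.

Let $A_f(M)$ be the supremum of the space-time $L^4$ norms of all maximal solutions of energy at most $M$. If it is finite, these solutions are global and *scatter*: they approach linear solutions in $L^2$ as $Z\to\pm\infty$.

**Theorem 1.** *If $f\in\mathcal T$, then $A_f(M)<\infty$ for every $M$. For each $M$, the set of $f$ with $A_f(M)<\infty$ is open in $\mathcal N$. Hence, for all $f$ in a dense $G_\delta$ subset of $\mathcal N_0$ containing $\mathcal T$, every finite-energy solution of eq. (1.1) is global and scatters.*

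The second result gives the pointwise regime and includes the Kerr law. Let $\Phi_{\rm lin}$ be the linear evolution of $\Phi_0$.

**Theorem 2.** *Let $f\in\mathcal N$, and let $\Phi$ be a solution with finite $L^4$ norm on $Z>0$. Suppose $(1+|x|+|y|)^\sigma\Phi_0\in L^2$ for some $\sigma>1/3$.*

*(a) There are $\alpha>0$ and a bounded Hölder function $W$ such that, uniformly in $(x,y)$ as $Z\to\infty$,*

$$
\Phi=\Phi_{\rm lin}+\frac{e^{is}}{Z}\left[W\!\left(\frac xZ,\frac yZ\right)+O(Z^{-\alpha})\right]. \tag{1.3}
$$

*(b) In the central zone, $Ze^{-is}\Phi$ tends uniformly to a constant $\Lambda_0e^{i\theta_0}$ if and only if $Ze^{-is}\Phi_{\rm lin}$ tends uniformly to a constant. This holds whenever $\Phi_0\in L^1$, and so whenever $\sigma>1$.*

*(c) If $f$ is smooth and $\Phi_0$ is Schwartz, then $Ze^{-is}\Phi$ is a smooth function of $(1/Z,x/Z,y/Z)$ up to $1/Z=0$. If $\Lambda_0\ne0$, there are complex constants $\eta_0,c_1,c_2$ such that, for $|x|+|y|=o(Z)$,*

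$$
\Phi=\frac{\Lambda_0}{Z}\exp\left(i\left[s+\theta_0+\frac{\eta_0-f'(0)\Lambda_0^2}{Z}\right]+\frac{c_1x+c_2y}{Z}+O\!\left(\frac{1+x^2+y^2}{Z^2}\right)\right). \tag{1.4}
$$

For the responses of Theorem 1 the $L^4$ hypothesis is automatic. The leading term of eq. (1.2) then holds for every lump with $\sigma>1$, however large or rough.

Small-data theory and the absence of localized traveling waves are due to Ghidaglia and Saut [3]; see the survey [4]. Rogers and Vargas [5] proved a refined Strichartz inequality. Dodson, Marzuola, Pausader and Spirn [6] obtained a profile decomposition and reduced the cubic large-data conjecture to the exclusion of a minimal solution. Totz [7] states global existence for subcritical Sobolev data and odd powers; we do not use that statement. Small data for quasilinear equations are treated in [8]. Large-data scattering with this dispersion is known for the integrable, nonlocal, defocusing Davey–Stewartson II equation [9]. We know of no published proof that all finite-energy solutions of eq. (1.1) scatter, for any nonzero real $f$.

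The difficulty is that the Hamiltonian is indefinite and that hyperbolic rotations form a noncompact symmetry group. We follow the minimal-solution method [10, 11]. Our main estimate is an interaction Morawetz inequality [12], taken in one direction as in [13] and localized in frequency in the spirit of [14, 15]. In a null direction the sign of $f$ drops out. The estimate forces a minimal solution to collapse exponentially onto a null line. Such a collapse does occur for a logarithmic response, so a further argument is needed to exclude it. Ours uses two complex variables. It differs from the unique continuation results of [16], which assume Gaussian decay.

Theorem 2 combines the pseudoconformal method [17] with the smoothing of the Duhamel term found in [18], in the form given by Hong and Tasković [19].

Section 2 constructs the minimal solution, section 3 proves the Morawetz estimate, and section 4 completes the proof of Theorem 1. Section 5 proves Theorem 2, and section 6 discusses the results. The logarithmic example is in Appendix A.

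## 2 Perturbation theory and a minimal solution

Put $t=Z$, $p=(x+y)/2$, $q=(x-y)/2$ and $F(u)=f(|u|^2)u$. Then $s=pq/t$, and eq. (1.1) becomes

$$
iu_t+u_{pq}+F(u)=0. \tag{2.1}
$$

Let $k,l$ be the frequencies dual to $p,q$. The free propagator $U(t)$ has multiplier $e^{-itkl}$ and kernel $e^{ipq/t}/(2\pi|t|)$. A tilde denotes the unitary Fourier transform in $q$ alone, so that

$$
\tilde u_t+l\,\tilde u_p=i\,\widetilde{F(u)}. \tag{2.2}
$$

Let $\Pi_L$ be the projection onto $|l|\ge L$. The free flow transports $\tilde u$ in $p$ at speed $l$, which gives

$$
\|1_{|p|\le R}\,U(t)\Pi_L\phi\|_{L^2(\mathbb R^3)}\le(2R/L)^{1/2}\|\phi\|_2. \tag{2.3}
$$

We have $|F(z)-F(z')|\lesssim\sup|f'|\,(|z|^2+|z'|^2)|z-z'|$. The $L^4$ Strichartz estimates therefore give the following standard facts, exactly as for the cubic equation [3, 11].

**Existence.** An $L^2$ datum determines a unique maximal solution, continuous in $L^2$ and in $L^4$ on compact time intervals. The datum may also be prescribed as the limit of $U(-t)u(t)$ at $+\infty$ or $-\infty$. Energy is conserved, and a finite $L^4$ norm implies global existence and scattering.

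**Stability.** Suppose $v\in C(J;L^2)$ has $L^4$ norm at most $A$ on an interval $J$ and solves eq. (2.1) with error $e$. If $\epsilon=\|e\|_{4/3}+\|u(t_0)-v(t_0)\|_2$ is small enough in terms of $A$, then the solution $u$ exists on $J$ and $\|u-v\|_{L^4\cap L^\infty L^2}\le C(A)\epsilon$. The constants are uniform for bounded $\sup|f'|$.

Stability shows that $A_f(M)<\infty$ for small $M$. It also gives the openness in Theorem 1, since replacing $f$ by $f_1$ produces an error at most $\sup|f'-f_1'|\,A_f(M)^3$. The last assertion of Theorem 1 follows from the first two by intersecting over integer $M$.

It remains to prove the first assertion. **Until the end of section 4, fix $f\in\mathcal T$.** Then $F$ is smooth and globally Lipschitz, so all solutions are global. Moreover

$$
F(z)=0\ \text{ for }|z|\le\epsilon_0,\qquad |D^jF(z)|\lesssim|z|^{3-j}\quad(j=0,1,2). \tag{2.4}
$$

Suppose that $M_*=\sup\{M:A_f(M)<\infty\}$ is finite, with energy now measured in the variables $p,q$.

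Let $\mathcal G$ be the group of unitary maps

$$
g\phi=e^{i(\theta+k_0p+l_0q)}\phi\big((p-p_0)/N,\ N(q-q_0)\big),\qquad N>0. \tag{2.5}
$$

Each extends to a symmetry of eq. (2.1) that preserves the $L^4$ norm on every time interval, with the center $(p_0,q_0)$ moving at velocity $(l_0,k_0)$. Thus $U(t)\mathcal G=\mathcal GU(t)$. A sequence leaving every compact subset of $\mathcal G$ tends weakly to zero.

We use the following inequality from [6, §4.1]; see also [5]. There is a normalized Schwartz function $\vartheta$ with compactly supported Fourier transform such that

$$
\|U(\cdot)\phi\|_4\lesssim\|\phi\|_2^{20/21}\sup_e|\langle\phi,e\rangle|^{1/21}. \tag{2.6}
$$

Here $e$ runs over the functions $U(t_0)g[\kappa\vartheta(\kappa\,\cdot)]$ with $t_0\in\mathbb R$, $g\in\mathcal G$ and $\kappa>0$.

**Lemma 1.** *Let $\phi_n$ be bounded in $L^2$, with $U(t_n)g_n\phi_n\rightharpoonup0$ for every choice of $t_n\in\mathbb R$ and $g_n\in\mathcal G$. Then $\|F(U(\cdot)\phi_n)\|_{4/3}\to0$.*

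*Proof.* Fix $\epsilon>0$. Start from $r=\phi_n$, and replace $r$ by $r-\langle r,e\rangle e$ as long as some $e$ has $|\langle r,e\rangle|\ge\epsilon$. This stops after $O(\epsilon^{-2})$ steps. By eq. (2.6), the final remainder has $\|U(\cdot)r\|_4\lesssim\epsilon^{1/21}$.

Along a subsequence of any given subsequence, the number of steps is constant and the scale $\kappa_n^j$ of each selected function $e_n^j$ converges in $[0,\infty]$. Suppose $j$ is the first index whose limit is finite and positive. Then $\langle\phi_n,e_n^j\rangle\to0$ by hypothesis. For $i<j$, the sizes of the Fourier supports give
$$|\langle e_n^i,e_n^j\rangle|\lesssim\min(\kappa_n^i/\kappa_n^j,\ \kappa_n^j/\kappa_n^i)\to0.$$
This contradicts the selection of $e_n^j$. So every scale tends to $0$ or $\infty$.

The function $H(\rho)=\min(\rho^3,\rho^5)$ is increasing and doubling, and $|F(z)|^{4/3}\lesssim H(|z|)\le|z|^4$. By dominated convergence,
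$$\int_{\mathbb R^3} H(|U(t)e|)=\int_{\mathbb R^3}\kappa^{-4}H(\kappa|U(t)\vartheta|)\to0\quad\text{as }\kappa\to0\text{ or }\infty.$$
Hence $\limsup\int H(|U(t)\phi_n|)\lesssim\epsilon^{4/21}$, and $\epsilon$ is arbitrary. ∎

**Lemma 2.** *Let $u_n$ be solutions whose energies tend to $M_*$ and whose $L^4$ norms on both $t>0$ and $t<0$ tend to infinity, infinite values being allowed. Then $g_nu_n(0)$ converges in $L^2$ along a subsequence, for some $g_n\in\mathcal G$.*

*Proof.* By stability, the conclusion of Lemma 1 fails for $u_n(0)$. Pass to a subsequence, apply symmetries, and translate time so that the initial time becomes $\tau_n$. We may then assume

$$
U(-\tau_n)u_n(\tau_n)=\phi+r_n,\qquad\phi\ne0,\quad r_n\rightharpoonup0,\quad\tau_n\to\tau\in[-\infty,\infty].
$$

Suppose $\|\phi\|_2^2<M_*$. Let $v$ be the solution with $U(-t)v(t)\to\phi$ as $t\to\tau$, and let $w_n$ be the solution with $w_n(\tau_n)=U(\tau_n)r_n$. Since $\|r_n\|_2^2\to M_*-\|\phi\|_2^2$, these solutions are bounded in $L^4(\mathbb R^3)$ for large $n$.

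We claim that $w_n\to0$ in $L^2_{\rm loc}(\mathbb R^3)$. The functions $F(w_n)$ are bounded in $L^\infty L^2$. By Duhamel's formula, eq. (2.3) and its analogue in $q$, the part of $w_n$ with $\max(|k|,|l|)\ge L$ is $O(L^{-1/2})$ in $L^2$ on bounded sets. The remaining part is uniformly bounded and Lipschitz. So $w_n$ is precompact in $L^2_{\rm loc}$.

If $w$ is a limit point, then $F(w_n)\rightharpoonup F(w)$ in $L^{4/3}$ along the corresponding subsequence, and $w(t)=i\int_\tau^tU(t-t')F(w)\,dt'$. Thus $\|w\|_4\lesssim\|w\|_4^3$ on every interval with endpoint $\tau$. By continuity in the other endpoint, $w=0$, which proves the claim.

Approximating $v$ in $L^4$ by bounded compactly supported functions now gives $\|vw_n\|_2\to0$. Since
$$|F(v+w_n)-F(v)-F(w_n)|\lesssim|vw_n|(|v|+|w_n|),$$
the sum $v+w_n$ solves eq. (2.1) with error $o(1)$ in $L^{4/3}$. Stability then bounds $u_n$ in $L^4$, a contradiction.

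Therefore $\|\phi\|_2^2=M_*$ and $r_n\to0$ strongly. If $\tau=+\infty$, the $L^4$ norm of $U(t)\phi$ on $t>\tau_n$ tends to zero, and stability bounds $u_n$ there, again a contradiction. The case $\tau=-\infty$ is the same. So $\tau$ is finite and $u_n(\tau_n)$ converges. ∎

The definition of $M_*$ and time translation supply a sequence as in Lemma 2. By stability, its limit generates a solution $u$ of energy $M_*$ with infinite $L^4$ norm on both half-lines. We call $u$ the *minimal solution*.

Lemma 2 applies to its time translates. Hence there are $c>0$ and $g_j\in\mathcal G$ with $|\langle g_j^{-1}u(j),\vartheta\rangle|\ge c$ for all $j\in\mathbb Z$. Divergent sequences in $\mathcal G$ tend weakly to zero, so Lemma 2 makes $\{g_j^{-1}u(j)\}$ precompact. The solutions $\psi_j$ with these initial values are then precompact in $C([0,1];L^2)$.

Write $N_j,p_j,q_j,k_j,l_j$ for the parameters of $g_j$. The function $u(j+1)$ is an image of both $\psi_j(1)$ and $\psi_{j+1}(0)$, so the group elements relating these two stay in a compact set. This means

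$$
\begin{gathered}
N_{j+1}\sim N_j,\qquad|l_{j+1}-l_j|+|p_{j+1}-p_j-l_j|\lesssim N_j,\\
|k_{j+1}-k_j|+|q_{j+1}-q_j-k_j|\lesssim N_j^{-1}.
\end{gathered}\tag{2.7}
$$

## 3 Transport in a null direction

### 3.1 A one-dimensional inequality

For $v\in L^2(\mathbb R)$ and $L>0$ define

$$
I_L(v)=\iint\frac{L(l-l')^2}{L^2+(l-l')^2}\,|\hat v(l)|^2|\hat v(l')|^2\,dl\,dl'.
$$

Comparing kernels gives

$$
I_{L_1}\le(L_2/L_1)\,I_{L_2}\qquad(L_1\le L_2). \tag{3.1}
$$

Call a real function $a$ a *symbol of scale $L$* if $\|a(L\,\cdot)\|_{H^3}\le1$. With $D=-i\partial_q$, put

$$
E(a,v)=\operatorname{Im}\int F(v)\,\overline{a(D)v}\,dq,\qquad\mathcal E_L(v)=\sup_{a\text{ of scale }L}|E(a,v)|.
$$

The convolution kernels of these operators are bounded in $L^1$. So $\mathcal E_L(v)\lesssim\|v\|_4^4$, uniformly in $L$.

Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put $\chi_L=\chi(\cdot/L)$.

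**Lemma 3.** *Let $\lambda\in\{1,\frac12,\frac14,\dots\}$ and $w=\chi_{\lambda L}(D)v$. With $r$ running over powers of two,*

$$
\mathcal E_L(v)\lesssim\lambda I_L(v)+\sum_{r\ge\lambda^{-2}}r^{-1/2}I_{rL}(v)+\lambda^{-7}I_L(w). \tag{3.2}
$$

*The constant depends only on $f$.*

*Proof.* Dilating $q$ reduces to $L=1$. Both $\mathcal E_1$ and $I_r$ are invariant under frequency translation, so we may assume that $0$ is a median of $|\hat v|^2$. About $w$ we use only that $|\hat w|\le|\hat v|$, with equality outside an interval of length $4\lambda$.

Put $m=\|v\|_2^2$ and $d_r(v)=\int\min(l^2/r^2,1)|\hat v|^2\,dl$. For each $l$, at least half of the measure $|\hat v(l')|^2dl'$ satisfies $|l-l'|\ge|l|$. Therefore

$$
I_r(v)\ge\tfrac14\,r\,m\,d_r(v). \tag{3.3}
$$

*Step 1: bounded functions.* We show that

$$
|E(a,v)|\lesssim\|v\|_\infty^2\,d_1(v). \tag{3.4}
$$

Write $a(l)=a(0)+a'(0)\sin l+O(\min(l^2,1))$. The constant contributes nothing, because $F(v)\bar v$ is real.

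Let $\delta_hv=v(\cdot+h)-v$. The contribution of $\sin l$ is $\frac12\operatorname{Re}\int F(v)\overline{(\delta_1v-\delta_{-1}v)}$. For $\mathcal P(z)=\frac12\int_0^{|z|^2}f$, Taylor's formula gives

$$
0=\int\delta_{\pm1}\mathcal P(v)=\operatorname{Re}\int F(v)\overline{\delta_{\pm1}v}+O\big(\|v\|_\infty^2\|\delta_{\pm1}v\|_2^2\big).
$$

Since $\|\delta_{\pm1}v\|_2^2\lesssim d_1(v)$, this contribution obeys eq. (3.4).

The rest of $a$ contributes at most $C\,d_1(F(v))^{1/2}d_1(v)^{1/2}$. We have $d_1(v)\sim\int_0^1\|\delta_hv\|_2^2\,dh$, so $d_1(F(v))\lesssim\|v\|_\infty^4d_1(v)$. This proves eq. (3.4).

*Step 2: high frequencies.* Let $v_r$ be the projection of $v$ onto $|l|\le r$. Write $v_{2r}-v_r=\omega'$, and put $z=v_r+\theta\omega'$ for $0\le\theta\le1$. Then

$$
\|\omega\|_2\le r^{-1}d_r(v)^{1/2},\quad\|z'\|_2\le2r\,d_r(v)^{1/2},\quad\|z\|_2^2\le m,\quad\|z\|_\infty^2\lesssim rm.
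$$

Differentiate $E(a,z)$ in $\theta$ and integrate by parts to remove the derivative from $\omega$. By eq. (2.4), the result is at most a constant times

$$
\int|\omega||z'||z||a(D)z|+|\omega||z|^2|a(D)z'|+|z'||z|^2|a(D)\omega|.
$$

In each term use the bound $a(D):L^2\to L^\infty$, put one further factor $z$ in $L^\infty$, and put the other two factors in $L^2$. With eq. (3.3) this gives

$$
|E(a,v_{2r})-E(a,v_r)|\lesssim r^{1/2}m\,d_r(v)\lesssim r^{-1/2}I_r(v).
$$

Put $R=\lambda^{-2}$. Summing over $r\ge R$ bounds $E(a,v)-E(a,v_R)$ by the middle term of eq. (3.2).

*Step 3: the remaining frequencies.* Let $m_1$ be the integral of $|\hat w|^2$ over the points at distance more than $\lambda$ from its median. The argument for eq. (3.3) gives $I_1(w)\ge\lambda^2m_1^2/4$. Outside two intervals of total length $6\lambda$, the integral of $|\hat v|^2$ is at most $m_1$. Hence

$$
\|v_R\|_\infty^2\lesssim\|\hat v\|_{L^1[-R,R]}^2\lesssim\lambda m+Rm_1,
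$$

and eq. (3.4) gives $|E(a,v_R)|\lesssim(\lambda m+Rm_1)d_1(v)$.

If $Rm_1\le\lambda m$, this is $O(\lambda I_1(v))$. Otherwise it is at most a constant times $Rm_1m\le R^2m_1^2/\lambda\le4\lambda^{-7}I_1(w)$. ∎

### 3.2 The interaction estimate

In this subsection $u$ is any solution of energy $M_*$, and constants depend only on $f$ and $M_*$. Put $\nu=|\tilde u|^2$. By eq. (2.2),

$$
\nu_t+l\nu_p=S,\qquad\int a(l)S\,dl=-2E\big(a,u(t,p,\cdot)\big) \tag{3.5}
$$

for every bounded real $a$. For a compact time interval $J$, define

$$
b(L)=\sup_{L'\ge L}\int_J\!\int I_{L'}(u(t,p,\cdot))\,dp\,dt,\qquad e(L)=\sup_{L'\ge L}\int_J\!\int\mathcal E_{L'}(u(t,p,\cdot))\,dp\,dt.
$$

Put $\mu(t,L)=\|\Pi_Lu(t)\|_2^2$ and $\nu'=\nu(t,p',l')$. Let $\Gamma$ be the larger of the values, at the two endpoints of $J$, of

$$
\int_{\mathbb R^4}\min(|l-l'|/L,1)\,\nu\nu'+\lambda\,\mu(t,\lambda L).
$$

**Lemma 4.** *For all sufficiently small dyadic $\lambda$, if $\sup_{t\in J}\mu(t,\lambda L)\le\lambda^9$, then*

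$$
b(L)\lesssim\Gamma,\qquad e(L)\lesssim\lambda\Gamma. \tag{3.6}
$$

*The constants are independent of $J$, $L$ and $\lambda$.*

*Proof.* Let $\varphi(l)=l/(1+l^2)$ and $L'\ge L$. Let $\zeta$ be either $1$ or $\chi_{\lambda L'}$, and consider

$$
\mathcal M(t)=\int_{\mathbb R^4}\operatorname{sgn}(p-p')\,\varphi\!\left(\frac{l-l'}{L'}\right)\zeta(l)^2\zeta(l')^2\,\nu\nu'.
$$

First replace $\operatorname{sgn}$ by a smooth odd increasing mollification. The function $\nu(t,p+tl,l)$ is $C^1$ in $t$ with values in $L^1$. Also $(l-l')\varphi((l-l')/L')$ is bounded, and it is exactly the kernel of $I_{L'}$. So we may differentiate using eq. (3.5). The transport term is nonnegative, and Fatou's lemma removes the mollification. We obtain

$$
\int_J\!\int I_{L'}(\zeta(D)u)\lesssim\mathcal B+\sup_J\|\zeta(D)u\|_2^2\int_J\!\int\sup_{l'}\Big|E\Big(\zeta^2\varphi\big(\tfrac{\cdot-l'}{L'}\big),u\Big)\Big|. \tag{3.7}
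$$

Here $\mathcal B$ is the larger endpoint value of the integral defining $\mathcal M$, taken with absolute values.

With $\zeta=1$, eq. (3.7) gives

$$
b(L)\lesssim\Gamma+e(L). \tag{3.8}
$$

Both sides are finite, because $e(L)\lesssim\|u\|_{L^4(J\times\mathbb R^2)}^4$. Lemma 3 with its parameter equal to $1$, followed by eq. (3.1), gives $e(\lambda L)\lesssim b(\lambda L)\le\lambda^{-1}b(L)$.

Now take $\zeta=\chi_{\lambda L'}$. The symbol in eq. (3.7) is $\varphi-(1-\zeta^2)\varphi$, and its two terms are bounded multiples of symbols of scales $L'$ and $\lambda L'$. We also have $\|\zeta(D)u\|_2^2\le\mu(t,\lambda L)\le\lambda^9$ and $\mathcal B\le\lambda^8\Gamma$. Therefore

$$
\int_J\!\int I_{L'}(\chi_{\lambda L'}(D)u)\lesssim\lambda^8\Gamma+\lambda^9e(\lambda L)\lesssim\lambda^8\big(\Gamma+b(L)\big).
$$

Inserting this in Lemma 3 at each scale $L'\ge L$ gives $e(L)\lesssim\lambda(\Gamma+b(L))$. For small $\lambda$, this and eq. (3.8) give eq. (3.6). ∎

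## 4 Exclusion of the minimal solution

We return to the minimal solution $u$. Constants may now depend on it.

### 4.1 Collapse onto a null line

We claim that for all integers $i\le j$,

$$
K:=\sum_{m=i}^jN_m\lesssim N_i+N_j. \tag{4.1}
$$

Suppose instead that $(N_i+N_j)/K\to0$ along a sequence of intervals $J=[i,j+1]$. Apply a symmetry to each so that $K=1$ and $l_i=0$. Then $N_m\le1$, and eq. (2.7) gives $|l_m|\le C_0$ for $i\le m\le j$.

Fix a small $\lambda$. By precompactness there is a fixed $L$, with $\lambda L\ge C_0+1$, for which the hypothesis of Lemma 4 holds on all these intervals. At each endpoint, the distribution of $\nu$ in $l$ concentrates around a point of $[-C_0,C_0]$, because $N_i,N_j\to0$. So $\Gamma\to0$, and hence $b(L)\to0$.

On the other hand, a change of variables and eq. (3.1) give

$$
\int_m^{m+1}\!\!\int I_L(u)=\int_0^1\!\!\int I_{L/N_m}(\psi_m)\ge\frac{N_m}{L}\int_0^1\!\!\int I_1(\psi_m)\ge\frac{cN_m}{L}.
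$$

The last step uses precompactness, Fatou's lemma, and the positivity of $I_1$ on nonzero functions. Summing gives $b(L)\ge c/L$, a contradiction. This proves eq. (4.1).

Exchanging $p$ and $q$ gives the same estimate for $1/N_m$. By the Cauchy–Schwarz inequality,

$$
(T+1)^2\lesssim2+N_{i+T}/N_i+N_i/N_{i+T}.
$$

The ratio $N_{i+T}/N_i$ changes by a bounded factor when $i$ increases by one. So for a large fixed $T$ it is either at most $1/2$ for all $i$, or at least $2$ for all $i$. After exchanging $p$ and $q$ if necessary,

$$
N_j\lesssim e^{-c(j-i)}N_i\qquad(j\ge i). \tag{4.2}
$$

By eq. (2.7), $l_j$ converges as $j\to+\infty$ and $k_j$ converges as $j\to-\infty$. A Galilean transformation makes both limits zero. Then $p_j$ and $q_j$ converge in the same respective directions, and a translation makes their limits zero. Thus $|l_j|+|p_j|\lesssim N_j$ and $|k_j|+|q_j|\lesssim1/N_j$. We may therefore redefine

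$$
\psi_j(t,p,q)=u(j+t,N_jp,q/N_j),\qquad0\le t\le1,
$$

and this family is still precompact.

For $\psi,\phi\in L^1\cap L^2$, the kernel bound gives
$$|\langle U(-j)[\psi(p/N_j,N_jq)],\phi\rangle|\lesssim\|\psi\|_1\|\phi\|_1/|j|.$$
By approximation, $U(-j)u(j)\rightharpoonup0$ as $j\to\pm\infty$. So, as weak limits over integer endpoints,

$$
u(t_0)=-i\int_{t_0}^\infty U(t_0-t)F(u)\,dt=i\int_{-\infty}^{t_0}U(t_0-t)F(u)\,dt. \tag{4.3}
$$

### 4.2 Regularity and localization

The solutions $u(j+t,N_jp,q/N_j)$ all satisfy the bounds of section 4.1 with the same constants. So an estimate proved for $\psi_0$, with $N_0=1$, holds uniformly for all $\psi_j$. The solution $\overline{u(-t,q,p)}$ also has these properties. So each estimate in $(p,l)$ has a *mirror* estimate in $(q,k)$.

*A first rate of decay.* Fix a small $\lambda$. For all large $L$, Lemma 4 applies on every interval $[0,T]$. The contribution of the right endpoint to $\Gamma$ tends to zero as $T\to\infty$. That of the left endpoint is $O(h(L)/L)$, where

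$$
h(L)=\iint\min(|l|,L)\,\nu(0,p,l)\,dp\,dl=\int_0^L\mu(0,r)\,dr.
$$

Thus $e(L)\lesssim\lambda h(L)/L$, with $e$ now taken over $[0,\infty)$. Test eq. (3.5) against $\chi_L^2-1$ and integrate back from $t=\infty$, where $\iint\chi_L^2\nu$ tends to zero. This gives

$$
\sup_{t\ge0}\mu(t,2L)\lesssim e(L)\lesssim\lambda h(L)/L.
$$

In particular $h'(r)\le C\lambda h(r)/r$ for large $r$. Choose $\lambda$ with $C\lambda\le1/2$. Then $h(L)\lesssim L^{1/2}$, so $e(L)$ and $\sup_{t\ge0}\mu(t,L)$ are $O(L^{-1/2})$. By uniformity, $\mu(t,r)\lesssim(N_j/r)^{1/2}$ for $t\ge j$ and all $r>0$.

Next test eq. (3.5) against $\chi_R^2(p)(1-\chi_R^2(l))$, with $R$ large. The resulting integral tends to zero as $t\to\infty$. On $[j,j+1]$, the transport term is bounded by
$$CR^{-1}\int_0^{2R}\mu(t,r)\,dr\lesssim(N_j/R)^{1/2},$$
which is summable over $j\ge0$. The source contributes $O(e(R))$. Altogether, uniformly in $j$ and $t$,

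$$
\|\Pi_L\psi_j(t)\|_2\lesssim L^{-1/4},\qquad\iint_{|p|>R}|\psi_j(t)|^2\lesssim R^{-1/2}. \tag{4.4}
$$

*Improving the rate.* Put $\mathcal D_j=\int_{t_0}^1U(-t)F(\psi_j)\,dt$, with $t_0\in[0,1]$ arbitrary. Suppose $\|\Pi_L\mathcal D_j\|_2\lesssim L^{-\sigma}$ uniformly, for some $\sigma>0$. Then eq. (4.3) gives

$$
\|\Pi_L\psi_0(t_0)\|_2\lesssim\sum_{j\ge0}(N_j/L)^\sigma\lesssim L^{-\sigma}. \tag{4.5}
$$

Now assume $\|\Pi_L\psi_j(t)\|_2\lesssim L^{-\sigma}$ with $0<\sigma<1$. For differences in $q$ of step $|h|\le1/L$, we have $\|\delta_hF(\psi_j)\|_2\lesssim L^{-\sigma}$. By eqs. (2.4) and (4.4), the set where $\delta_hF(\psi_j)\ne0$ and $|p|>R$ has measure $O(R^{-1/2})$.

Use the dual of eq. (2.3) on $|p|\le R$. On $|p|>R$ use the dual Strichartz estimate and Hölder's inequality. This gives

$$
\|\Pi_L\mathcal D_j\|_2\lesssim\sup_{|h|\le1/L}\|\Pi_L\delta_h\mathcal D_j\|_2\lesssim L^{-\sigma}\big((R/L)^{1/2}+R^{-1/8}\big).
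$$

With $R=L^{4/5}$, eq. (4.5) raises $\sigma$ by $1/10$. Eight steps lead from $1/4$ to $21/20$.

Together with the mirror estimate, this bounds $\psi_j(t)$ in $H^\sigma(\mathbb R^2)$ for some $\sigma>1$. These functions are then uniformly Hölder continuous. Since they are precompact in $L^2$, they tend uniformly to zero at infinity. By eq. (2.4), **all the functions $F(\psi_j(t))$ are supported in one bounded set.**

For $\sigma>1$, the smooth map $F$ sends bounded subsets of $H^\sigma$ to bounded subsets. Apply the dual of eq. (2.3) to $|D|^\sigma F(\psi_j)$, which is supported in a fixed strip in $p$. We get $\|\Pi_L\mathcal D_j\|_2\lesssim L^{-\sigma-1/2}$. By eq. (4.5) and its mirror, $\psi_j(t)$ is bounded in $H^{\sigma+1/4}$. By iteration it is bounded in every $H^\sigma$.

Finally, for $0\le t_0\le1$ the first part of eq. (4.3) reads

$$
\tilde u(t_0,p,l)=-i\int_{t_0}^\infty\widetilde{F(u)}\big(t,\,p+(t-t_0)l,\,l\big)\,dt. \tag{4.6}
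$$

After multiplication by $p^m$, $m\ge1$, the part with $j\le t\le j+1$ has $L^2$ norm $O\big((1+j)^mN_j^m\big)$. This is summable. The mirror argument handles $q^m$. Hence $u(t_0)$ is a Schwartz function.

### 4.3 Unique continuation

By eq. (4.2) there is an $R$ such that $F(u(t))$ is supported in $|p|\le R$ for $t\ge0$, and in $|q|\le R$ for $t\le1$. Let $\phi=u(t_0)$ with $0\le t_0\le1$. Equation (4.6), and its analogue from the second part of eq. (4.3), give

$$
\begin{aligned}
&\text{for }\pm p>R,\ \ \phi(p,\cdot)\text{ has spectrum in }\{\pm l\le0\},\\
&\text{for }\pm q>R,\ \ \phi(\cdot,q)\text{ has spectrum in }\{\pm k\ge0\}.
\end{aligned}\tag{4.7}
$$

**Lemma 5.** *A Schwartz function satisfying eq. (4.7) is supported in $[-R,R]^2$.*

*Proof.* Each slice in eq. (4.7) extends holomorphically to a half-plane, with the same supremum. For $p>R$ the half-plane is $\operatorname{Im}q<0$, and for $q>R$ it is $\operatorname{Im}p>0$. We first join these extensions. This is a case of the Malgrange–Zerner tube theorem, which we prove with the bounds we need.

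The function $\psi(a,b)=\phi(R+e^a,R+e^b)$ has bounded derivatives of all orders on $\mathbb R^2$. It extends boundedly to $0\le\operatorname{Im}a\le\pi$ for real $b$, and to $-\pi\le\operatorname{Im}b\le0$ for real $a$. For real $a_0,b_0$, let $\Psi(\alpha,\beta)$ be the Fourier transform of $\psi\,e^{-(a-a_0)^2-(b-b_0)^2}$. Contour shifts and integration by parts give, uniformly in $a_0,b_0$,

$$
|\Psi|\lesssim\min\big(e^{\pi\alpha},\ e^{-\pi\beta},\ (1+|\alpha|+|\beta|)^{-12}\big).
$$

A weighted geometric mean of these bounds gives $|\Psi\,e^{i(\alpha a+\beta b)}|\lesssim(1+|\alpha|+|\beta|)^{-3}$ on the set

$$
\operatorname{Im}a\ge0\ge\operatorname{Im}b,\qquad\operatorname{Im}(a-b)\le3\pi/4. \tag{4.8}
$$

Fourier inversion therefore extends $\psi$ continuously to this set and holomorphically to its interior. By uniqueness of boundary values along complex lines, the extension is independent of $a_0,b_0$, and it agrees with the one-variable extensions when $a$ or $b$ is real. Choosing $a_0=\operatorname{Re}a$ and $b_0=\operatorname{Re}b$ shows that it is bounded.

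Now fix $c\in[1/2,2]$ and restrict to the complex line $(p,q)=(z,-icz)$. For $z$ in the closed first quadrant, $\arg(p-R)-\arg(q-R)\to\pi/2$ uniformly as $|z|\to\infty$. So eq. (4.8) holds for $|z|\ge R'$, with $R'$ independent of $c$. There the function
$$\Theta(z)=\phi(z,-icz)$$
is bounded and continuous, and holomorphic in the interior.

The rotation $(p,q)\mapsto(-q,p)$ preserves eq. (4.7). It sends the point $z$ on the line with parameter $c$ to the point $icz$ on the line with parameter $1/c$. So the same construction defines $\Theta$ in the other three quadrants. On each half-axis one of $p,q$ is real, and both adjacent definitions equal the one-variable extension of that slice.

By Morera's theorem, $\Theta$ is holomorphic on $|z|>R'$. It is bounded, and hence holomorphic at infinity. On the positive real axis,
$$|\Theta(z)|\le\sup_{q\in\mathbb R}|\phi(z,q)|=O(z^{-m})\quad\text{for every }m.$$
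Therefore $\Theta\equiv0$.

For real $|p|>R'$, the extension of $\phi(p,\cdot)$ thus vanishes on the segment $\{-icp:\frac12\le c\le2\}$. So $\phi(p,\cdot)=0$. For $|q|>R$, the slice $\phi(\cdot,q)$ now has compact support and one-sided spectrum, so it vanishes. The same reasoning then applies to the slices with $|p|>R$. ∎

By Lemma 5, $u$ is supported in $[-R,R]^2$ for $0\le t\le1$. It is also uniformly continuous for these times. Let $p_*$ be the largest value of $p$ on the support of $u(0)$. By eq. (2.4), there is $\epsilon\in(0,1)$ such that $F(u)=0$ for $0\le t\le\epsilon$ and $p\ge p_*-\epsilon$. For these $p$ and all large positive $l$, eq. (2.2) gives

$$
\tilde u(0,p,l)=\tilde u(\epsilon,p+\epsilon l,l)=0.
$$

The function $\tilde u(0,p,\cdot)$ is entire, so it vanishes identically. This contradicts the definition of $p_*$. Hence $M_*=\infty$, and Theorem 1 is proved. ∎

## 5 General large $Z$ asymptotics

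### 5.1 Rough data

Let $f$ and $u$ be as in Theorem 2. We may assume $\sigma<1$. Define $v$ by

$$
u(t,p,q)=\frac{e^{ipq/t}}{t}\,v(\tau,P,Q),\qquad\tau=-\frac1t,\quad(P,Q)=\frac{(p,q)}t. \tag{5.1}
$$

This transformation preserves the energy, the space-time $L^4$ norm and the free equation. Define $v_{\rm lin}$ from $U(t)u(0)$ in the same way, and put $w=v-v_{\rm lin}$. Duhamel's formula becomes

$$
w(\tau)=i\int_{-\infty}^\tau U(\tau-\tau')G(\tau')\,d\tau',\qquad G=\tau^{-2}f(\tau^2|v|^2)v. \tag{5.2}
$$

The nonlinearity $G$ obeys the same cubic difference bound as $F$, uniformly in $\tau$.

Multiplying $u(0)$ by $e^{i(kp+lq)}$ translates $v(\tau)$ by $(l,k)$. It changes $u(0)$ by $O((|k|+|l|)^\sigma)$ in $L^2$. Stability therefore gives $\|\delta_hv(\tau)\|_2\lesssim|h|^\sigma$ for all $h\in\mathbb R^2$. That is, $v(\tau)$ is bounded in $B^\sigma_{2,\infty}$.

Fix $T>0$, let $-T\le\tau<0$, and split the integral in eq. (5.2) at $\tau'=-2T$. For $\tau'<-2T$ we use

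$$
\|G\|_1+\sup_h|h|^{-\sigma}\|\delta_hG\|_1\lesssim\|v(\tau')\|_4^2.
$$

The $L^1\to L^\infty$ norm of $U(\tau-\tau')$ is $O(1/|\tau'|)$. By the Cauchy–Schwarz inequality in $\tau'$, this part of $w$ is bounded in $C^\sigma$.

For the other part, since $\sigma>1/3$, we can choose a finite $r$ so large that
$$\beta:=\sigma-1+\frac{2}{3r'}>\frac2r,\qquad\frac1r+\frac1{r'}=1.$$
By Sobolev embedding, $v$ is bounded in $B^\beta_{3r',\infty}$. By Hölder's inequality, $G$ is bounded in $B^\beta_{r',\infty}$. The $L^{r'}\to L^r$ norm of $U(\tau-\tau')$ is $O(|\tau-\tau'|^{-1+2/r})$, which is locally integrable. So this part of $w$ is bounded in $B^\beta_{r,\infty}\subset C^{\beta-2/r}$.

Thus $w(\tau)$ is bounded in $C^\gamma$ on $[-T,0)$ for some $\gamma>0$. Mollify the equation $w_\tau=iw_{PQ}+iG$ at spatial scale $\epsilon\le1$. This gives

$$
\|w(\tau_1)-w(\tau_2)\|_\infty\lesssim\epsilon^\gamma+\epsilon^{-2}|\tau_1-\tau_2|.
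$$

So $w(\tau)$ converges uniformly as $\tau\to0$, at the rate $|\tau|^{\gamma/(2+\gamma)}$. Its limit, written in the original coordinates, is $W$. This proves (a).

In the central zone $W(x/Z,y/Z)\to W(0,0)$, which gives the equivalence in (b). If $\Phi_0\in L^1$, the kernel formula and dominated convergence give $Ze^{-is}\Phi_{\rm lin}\to\frac1{4\pi}\iint\Phi_0$ there. This completes (b).

### 5.2 Smooth lumps

Under the hypotheses of (c), standard local theory makes $u(t_0)$ a Schwartz function for some small $t_0>0$. By section 5.1 and the boundedness of $v_{\rm lin}$, the function $v$ is bounded on $-1/t_0\le\tau<0$. It solves

$$
iv_\tau+v_{PQ}+\left(\int_0^1f'(\theta\tau^2|v|^2)\,d\theta\right)|v|^2v=0. \tag{5.3}
$$

This nonlinearity is smooth through $\tau=0$. The Moser and Gronwall inequalities bound every $H^m$ norm of $v$ up to $\tau=0$. So $v$ is smooth there.

Let $V(X,Y)$ be $v|_{\tau=0}$ in the variables $(X,Y)=(x,y)/Z$, so that $V(0,0)=\Lambda_0e^{i\theta_0}$. If $\Lambda_0\ne0$, expand $\log v$ to first order at the origin, using eq. (5.3) for $v_\tau$. This gives eq. (1.4) with

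$$
\eta_0=-\frac{V_{XX}-V_{YY}}{V}(0,0),\qquad(c_1,c_2)=\frac{\nabla V}{V}(0,0). \tag{5.4}
$$

Theorem 2 is proved. ∎

## 6 Discussion of the results

Equation (5.4) identifies the parameter $\eta_0$, which in [1] was fitted or computed to first order. It need not be real. The terms $c_1,c_2$ vanish for data even under $(x,y)\mapsto(-x,-y)$. For the Kerr law, eq. (1.4) then reduces to eq. (1.2), with a proved remainder. The constant $\Lambda_0$ can vanish, as it does for odd data. Part (c) still gives a full asymptotic expansion in that case.

Finite energy alone does not give a constant profile. Take $u(0)=a(p)/(1-iq)$ with nonzero $a\in C_c^\infty$, small enough that the solution scatters. This datum satisfies the weight condition for $1/3<\sigma<1/2$. Its free evolution is $\int_0^\infty a(p-tl)e^{-l+ilq}\,dl$. By eq. (1.3), locally uniformly,

$$
t\,u(t,p,q)\to W(0,0)+\int_{-\infty}^pa.
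$$

So the nonconstant leading terms allowed by the formal series of [1, §3.2] do occur, for data with a slowly decaying tail along a null line.

Theorem 1 has two limitations. It gives no explicit bound for $A_f(M)$. It also does not cover the pure Kerr law at large energy, where Theorem 2 remains conditional on the $L^4$ bound. Section 4.3 needs $F(u)$ to have compact support, and the neighborhoods given by stability need not reach $f(\rho)=\rho$.

## 7 Conclusion

For every smooth response with a threshold and saturation, and for a generic response in $\mathcal N_0$, all finite-energy solutions of the planar HNLS equation scatter. Every lump then approaches the self-similar wave of [1], with no restriction on its size or smoothness and none on the sign of the nonlinearity. For the Kerr law, a scattering solution with weight $\sigma>1/3$ enters this regime exactly when its linear evolution does.

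## Appendix A: An exact collapsing solution

Some hypothesis at low intensity is necessary. The logarithmic response, which is not in $\mathcal N$, is known to preserve Gaussians [20]. Put $r=\sqrt{3/2}$, $a=r(1+i)$, $P=e^tp$ and $Q=e^{-t}q$, and let

$$
u=\exp\!\left(-it-\tfrac12\big(aP^2+2PQ+\bar aQ^2\big)\right). \tag{A1}
$$

Then $-\log|u|^2=rP^2+2PQ+rQ^2$. This form is positive definite, so $u$ has finite energy. Direct differentiation gives

$$
\frac{iu_t+u_{pq}}{u}=(1-i)aP^2+(|a|^2+1)PQ+(1+i)\bar aQ^2=2\big(rP^2+2PQ+rQ^2\big).
$$

Hence $u$ solves eq. (2.1) with $f(\rho)=2\log\rho$. Its amplitude at the origin never decays, and it collapses onto the line $p=0$ as in eq. (4.2). The conservation laws shared by all real responses therefore cannot exclude such a collapse.
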